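# Oper structures on rational, elliptic and analytic difference connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashyap and Singh proved that every $(G,q)$-connection over $\mathbb C((t))$ admits an oper structure when $q$ is not a root of unity. We prove the global theorem, over the function field of any complex curve with an automorphism, without an irreducibility hypothesis. We also treat convergent coefficients and roots of unity. In each setting, all connections admit oper structures if and only if the order of the automorphism is at least the Coxeter number.

## 1. Introduction

Let $G$ be a connected reductive group over $\mathbb C$, with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$. Let $c$ be a Coxeter element, that is, the product of the simple reflections in some order. Let $h$ be the largest Coxeter number of a simple factor of $G$, with $h=1$ for a torus.

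Let $K\supset\mathbb C$ be a field with a $\mathbb C$-automorphism $\sigma$. A *connection* is an element $A\in G(K)$, and gauge transformations act by $A^g=\sigma(g)Ag^{-1}$. We say that $A$ *admits an oper structure* if
$$A^g\in B(K)\,\dot c\,B(K)\quad\text{for some }g\in G(K).$$
For $K=\mathbb C(t)$ and $\sigma t=qt$, this is the meromorphic $(G,q)$-oper condition of Frenkel, Koroteev, Sage and Zeitlin [FKSZ].

**Previous results.** For $GL_n$, existence of oper structures is the classical cyclic vector lemma; see [HS] and [DV, Lemma 1.3.1]. For general $G$, the best result I know is due to Kashyap and Singh [KS, Theorem 1.1]: every connection admits an oper structure if $K=\mathbb C((t))$, $\sigma t=qt$, and $q$ is not a root of unity.

For differential equations, the formal theorem is due to Frenkel and Zhu [FZ]. On a curve, Arinkin [Ar] constructed possibly degenerate oper structures. This gives genuine ones for irreducible connections, and he left the reducible case open. Beraldo, Kazhdan and Schlank [BKS] treated semisimple local systems for classical groups.

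**Theorem.** *Let $(K,\sigma)$ be one of the following.*

* **(a)** *$K=\mathbb C(X)$ for a smooth connected projective curve $X$, and $\sigma f=f\circ\tau$ for any $\tau\in\operatorname{Aut}X$.*
* **(b)** *$K$ is the field $\mathbb C(\{t\})$ of convergent Laurent series or the field $\mathbb C((t))$, and $\sigma f(t)=f(qt)$ for any $q\in\mathbb C^\times$.*

*If $\sigma$ has infinite order, or finite order at least $h$, then every $A\in G(K)$ admits an oper structure. If $\sigma$ has order less than $h$, then $A=1$ admits none.*

The case of $\mathbb C((t))$ with $\sigma$ of infinite order is the theorem of [KS]. For general $G$, the remaining cases are, to my knowledge, new.

1. **Global existence.** Part (a) covers rational $q$-difference equations, rational equations for $t\mapsto t+1$, and elliptic difference equations. The gauge transformation is rational, and reducible connections are included. Thus the difference analogue of Arinkin's question has a positive answer.
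2. **Convergence.** A convergent connection has a convergent oper gauge for every $q$ of infinite order. No Diophantine condition is needed when $|q|=1$.
3. **Roots of unity.** The hypothesis "$q$ is not a root of unity" is replaced by the necessary and sufficient condition "$q^j\ne1$ for $0<j<h$".

**Method.** The main case is (a) with $\sigma$ of infinite order. Section 3 constructs a possibly degenerate structure by deforming $\tau$ to the identity, adapting Arinkin's degeneration to Higgs fields. Sections 4–6 remove the degeneracy. Section 4 adapts the comb smoothing of Kollár, Miyaoka and Mori to difference equations, by attaching teeth along segments of $\tau$-orbits. Section 5 solves a nonlinear equation in a unipotent group by a count in the style of Tsen's theorem. Sections 7 and 8 treat finite order and local fields.

## 2. Preliminaries

### 2.1. Relative position

Let $\mathcal B=G/B$ and $O(w)=G\cdot(B,\dot wB)\subset\mathcal B^2$. If the lengths of $w$ and $w'$ add, then
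$$O(w)\times_{\mathcal B}O(w')\cong O(ww').\tag{1}$$
Put $O=O(c^{-1})$ and $Z=\overline O$. Then $Z$ is the union of the $O(w)$ over the subwords $w$ of $c^{-1}$. No letter is repeated, so $Z$ is isomorphic to its Bott–Samelson resolution. In particular both projections $Z\to\mathcal B$ are smooth.

Given $A$, put $\Phi=A^{-1}\sigma$. It acts on $\mathcal B(K)$ and preserves relative positions. It also acts semilinearly on $V_K=V\otimes K$ for every representation $V$. We have $\Phi^j=A_j^{-1}\sigma^j$, where $A_j=\sigma^{j-1}(A)\cdots\sigma(A)A$.

Every $b\in\mathcal B(K)$ has the form $g^{-1}B$ with $g\in G(K)$. Then $A^g\in B(K)\dot cB(K)$ if and only if
$$(b,\Phi b)\in O,\qquad\text{equivalently}\qquad(Ab,\sigma b)\in O.$$
We call such a $b$ an *oper structure*. We call $b$ a *weak oper structure* if $(b,\Phi b)\in Z$.

**Lemma 2.1.** *The existence of an oper structure on $A$ does not depend on $c$.*

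*Proof.* We use the cyclic shifts of Deligne–Lusztig theory. Suppose $(b,\Phi b)\in O(sw)$, where $sw$ is a Coxeter element with first letter $s$. By (1), there is $b'\in\mathcal B(K)$ with $(b,b')\in O(s)$ and $(b',\Phi b)\in O(w)$. Since $(\Phi b,\Phi b')\in O(s)$, we get $(b',\Phi b')\in O(ws)$. Any two Coxeter elements are connected by such moves [GP, §3.1]. ∎

From now on $c$ is *bipartite*: $c^{-1}=c_+c_-$, where each of $c_\pm$ is a product of commuting simple reflections. We use the following standard fact [Bou, Ch. V, §6, Exercise 2].

> **(C)** If $W$ is irreducible, then $c$ has order $h$. Both alternating products $c_+c_-c_+\cdots$ and $c_-c_+c_-\cdots$ with $h$ factors equal the longest element $w_0$, and the lengths of the factors add.

### 2.2. Chains

Define
$$Z_m=\{(\beta_0,\dots,\beta_m)\in\mathcal B^{m+1}:(\beta_j,\beta_{j+1})\in Z\text{ for all }j\}.$$
This is a smooth projective variety. Its normal bundle in $\mathcal B^{m+1}$ is the sum of the $m$ pullbacks of the normal bundle $N_Z$ of $Z\subset\mathcal B^2$. Let $Z_m^\circ$ be the open subset where all consecutive pairs lie in $O$.

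For an irreducible representation $V$ and $b\in\mathcal B$, let $V_b\subset V$ be the line stabilized by the Borel subgroup $b$.

**Lemma 2.2.** *Let $V$ be irreducible of dimension $p$. Let $H$ be a positive common multiple of the Coxeter numbers of the simple factors, and put $m=(p+1)H$.*

1. *The map $(\beta_0,\beta_m):Z_m^\circ\to\mathcal B^2$ is smooth.*
2. *For each $\beta\in Z_m^\circ$ there is $u=(u_0,\dots,u_m):\mathbb P^1\to Z_m$ such that $u(\infty)=\beta$, the maps $u_0,u_m$ are constant, $H^1(u^*T_{Z_m}(-\infty))=0$, and the lines $V_{u_j(0)}$ for $0<j<m$ span $V$.*

*Proof.* First let $W$ be irreducible. Then $Z_m$ is a fibre product of $2m$ factors, alternately $\overline{O(c_+)}$ and $\overline{O(c_-)}$. Divide them into $k=2m/h\ge2$ consecutive groups of $h$ factors.

By (C), each group is a Bott–Samelson variety for $w_0$. Its map to $\mathcal B^2$ is therefore an isomorphism over a $G$-stable open set $\Omega\supset O(w_0)$ whose complement has codimension at least two. Recording the flags at the ends of the groups gives a morphism $Z_m\to\mathcal B^{k+1}$. It is an isomorphism over the locus where all consecutive pairs lie in $\Omega$.

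For general $W$, take the product over the simple factors. We obtain
$$\rho:Z_m\to\mathcal B\times\mathcal F\times\mathcal B,$$
where $\mathcal F$ is a product of flag varieties and the outer coordinates are $\beta_0,\beta_m$. The map $\rho$ is an isomorphism over an open set $\Omega'\supset\rho(Z_m^\circ)$. This proves part 1.

The complement of $\Omega'$ has codimension at least two in each slice $\{\beta_0\}\times\mathcal F\times\{\beta_m\}$, because $k\geq2$ and $\Omega$ is $G$-stable. The flags $\beta_H,\beta_{2H},\dots,\beta_{pH}$ are independent coordinates on $\mathcal F$. Their lines therefore span $V$ on a dense open subset of $\mathcal F$.

Take a very free rational curve in the slice, with value $\rho(\beta)$ at $\infty$. A general deformation fixing that value lies in $\Omega'$ and meets this dense open subset [Ko, II.3.5, II.3.7]. Lift it to $Z_m$ and reparametrize it to obtain $u$. The bundle $u^*T_{Z_m}$ is globally generated because $\mathcal B\times\mathcal F\times\mathcal B$ is homogeneous. This gives the vanishing of $H^1$. ∎

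### 2.3. Sections of fibrations

We use the theorem of Graber, Harris and Starr [GHS], combined with the interpolation theorem of Kollár, Miyaoka and Mori [KMM], [Ko, IV.6.10].

> **(RC)** Let $\mathcal Y\to X$ be a morphism from a smooth connected complex projective variety onto a smooth projective curve, with rationally connected general fibre. Then any finite set of points in distinct smooth fibres lies on a section.

**Conventions for Sections 3–6.** We are in case (a), and $\tau$ has infinite order. Thus either $X=\mathbb P^1$, or $X$ is elliptic and $\tau$ is a translation. In both cases $\tau\in\operatorname{Aut}^0X$ and $K^\sigma=\mathbb C$. There are at most two fixed points, and all other orbits are infinite.

We identify $\mathcal B(K)$ with the set of morphisms $X\to\mathcal B$. Let $X^\circ$ be the open set on which $A$ is a morphism to $G$, and put
$$\Gamma=\overline{\{(x,b,b')\in X^\circ\times\mathcal B^2:(A(x)b,b')\in Z\}}\subset X\times\mathcal B^2.$$
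It is smooth over $X^\circ$.

## 3. Weak oper structures

**Proposition 3.1.** *Every $A\in G(K)$ has a weak oper structure.*

*Proof.* Let $\widetilde\Gamma\to\Gamma$ be a projective resolution that is an isomorphism over $X^\circ$. Let $\pi_1,\pi_2:\widetilde\Gamma\to\mathcal B$ be the projections.

*Step 1: the equation without a shift.* The map $G\times\widetilde\Gamma\to\mathcal B^2$ given by $(g,z)\mapsto(g\pi_1z,\pi_2z)$ is transverse to the diagonal. By generic smoothness, so is its restriction to $\{g_0\}\times\widetilde\Gamma$ for general $g_0\in G(\mathbb C)$. Choose such a $g_0$ for which $\gamma=g_0^{-1}A$ is generically regular semisimple.

Then $\mathcal Y=\{\pi_2=g_0\pi_1\}\subset\widetilde\Gamma$ is smooth. Its fibre over a general $x\in X$ is the smooth projective variety
$$Y_x=\{b\in\mathcal B:(\gamma(x)b,b)\in Z\}.$$

The maximal torus $T_x$ containing $\gamma(x)$ acts on $Y_x$. Its fixed points are all the $|W|$ Borel subgroups containing $T_x$. Two adjacent ones lie on a fibre of $\mathcal B\to G/P_s$, where $P_s$ is the minimal parabolic of a simple reflection $s$. This projective line is stable under $\gamma(x)$, so it lies in $Y_x$. Every component of $Y_x$ contains a fixed point, so $Y_x$ is connected. It is rational by the Białynicki-Birula decomposition.

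Replace $\mathcal Y$ by its component dominating $X$. Then (RC) applies to $\mathcal Y$.

*Step 2: an unobstructed section.* Fix two general points $x_1,x_2$. Every flag is opposite to some $T_{x_2}$-fixed flag: take one at maximal distance from it. Hence opposite pairs form a dense open subset of $Y_{x_1}\times Y_{x_2}$.

By (RC), one of the countably many components of the scheme of sections of $\mathcal Y$ dominates $Y_{x_1}\times Y_{x_2}$. Let $f$ be a general section in that component. Put $b=\pi_1f$ and $\mathcal T=f^*T_{\mathcal Y/X}$. Then $b(x_1)$ and $b(x_2)$ are opposite, and $H^0(\mathcal T)\to\mathcal T|_{x_1}\oplus\mathcal T|_{x_2}$ is onto.

Thus $\mathcal T(-x_1)$ is generically generated by global sections. It has no nonzero map to $\omega_X(-x_1)$, which has negative degree. By Serre duality, $H^1(\mathcal T)=0$.

A section of $b^*T^*_{\mathcal B}$ is a linear form on $\operatorname{Lie}G$ that vanishes on every Borel subalgebra $b(x)$. Two of these are opposite, so the form is zero. Since $\omega_X$ embeds in $\mathcal O_X$, it follows that $H^1(b^*T_{\mathcal B})=0$.

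Both $\mathcal Y$ and $\widetilde\Gamma$ are smooth varieties, so they are smooth over $X$ along the section $f$. Transversality gives an exact sequence
$$0\to\mathcal T\to f^*T_{\widetilde\Gamma/X}\xrightarrow{\,d\pi_2-d(g_0\pi_1)\,}(g_0b)^*T_{\mathcal B}\to0.\tag{2}$$
All three bundles have vanishing $H^1$, and the last map is onto on global sections.

*Step 3: deformation and specialization.* Put $S=\operatorname{Aut}^0X\times G$, which is irreducible. Consider the scheme of triples $(\tau',g,f')$, where $(\tau',g)\in S$ and $f'$ is a section of $\widetilde\Gamma\to X$ satisfying
$$\pi_2f'=g\cdot(\pi_1f'\circ\tau')\quad\text{in }\operatorname{Mor}(X,\mathcal B).$$
By (2), the scheme of sections is smooth at $f$, and $\operatorname{Mor}(X,\mathcal B)$ is smooth at $g_0b$. Moreover the linearization of the equation in $f'$ is onto. So the scheme of triples is smooth over $S$ at $(\mathrm{id},g_0,f)$, and one of its components dominates $S$.

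Choose a smooth pointed curve $(S',o)$ with a map $s\mapsto(\tau_s,g_s)\in S$ that sends $o$ to $(\tau,1)$ and lifts to this component over $S'\setminus o$. We get a morphism $\beta:X\times(S'\setminus o)\to\mathcal B$ with
$$\bigl(A(x)\beta(x,s),\ g_s\beta(\tau_sx,s)\bigr)\in Z\qquad(x\in X^\circ).$$
It extends to the complement of finitely many points of the smooth surface $X\times S'$. Since $Z$ is closed, $\beta(\,\cdot\,,o)$ is a weak oper structure. ∎

## 4. Moving an oper structure

A line or vector in $V_K$ is *cyclic* if its images under $\Phi^j$, $j\geq0$, span $V_K$. In that case any $\dim V$ consecutive images span $V_K$.

**Proposition 4.1.** *Suppose $A$ has an oper structure, and let $V$ be an irreducible representation of $G$. Then $A$ has an oper structure $b'$ for which the line $V_{b'}\subset V_K$ is cyclic.*

*Proof.* Let $b$ be an oper structure, and take $m$ as in Lemma 2.2. Let $\mathcal I$ be the ideal sheaf of $\Gamma$. Put
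$$f_X=(\mathrm{id},b,b\circ\tau):X\to X\times\mathcal B^2,\qquad \nu=\dim\operatorname{Hom}(f_X^*\mathcal I,\mathcal O_X).$$
Fix an integer $n>\nu+h^1(b^*T_{\mathcal B})$.

*Step 1: the combs.* Choose $x_1,\dots,x_n$ in distinct infinite orbits along which $A$ is regular and $(b,\Phi b)$ takes values in $O$. Put $x_{ij}=\tau^jx_i$. Apply Lemma 2.2 to the chain $((\Phi^jb)(x_i))_{0\le j\le m}$, obtaining a curve $u_i=(u_{i0},\dots,u_{im})$.

Let $\epsilon_1,\dots,\epsilon_n$ be coordinates on $\mathbb A^n$. Let $\mathcal C$ be the blow-up of $X\times\mathbb A^n$ along the disjoint centres $\{x_{ij}\}\times\{\epsilon_i=0\}$, for all $i$ and $1\le j\le m-1$. Define $\mathcal C'$ in the same way using $0\le j\le m-1$. Both are flat projective families of curves over $\mathbb A^n$. The identity and $\tau$ induce morphisms
$$\iota,\ \tilde\tau:\mathcal C'\to\mathcal C.$$

The fibres $C,C'$ over $0$ consist of $X$ with a rational tooth $(i,j)$ at each blown-up point $x_{ij}$. For fixed $i$, identify the teeth with each other by $\tau$, and with $\mathbb P^1$ so that the node is $\infty$.

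Define $\tilde b:C\to\mathcal B$ to be $b$ on $X$ and $A_j(x_i)u_{ij}$ on the tooth $(i,j)$. The values agree at the nodes. The map
$$f=(\mathrm{pr}_X,\ \tilde b\iota,\ \tilde b\tilde\tau):C'\to X\times\mathcal B^2$$
factors through $\Gamma$. Indeed $A(x_{ij})A_j(x_i)=A_{j+1}(x_i)$, each $u_i$ lies in $Z_m$, and $u_{i0},u_{im}$ are constant.

Let $\mathcal H\to\mathbb A^n$ be the scheme of morphisms from the fibres of $\mathcal C$ to $\mathcal B$. Let $M\subset\mathcal H$ be the closed subscheme over which the corresponding map from $\mathcal C'$ factors through $\Gamma$. Let $M_0$ be its fibre over $0$.

*Step 2: a dimension count at $\tilde b$.* Put
$$a_i=\sum_{j=1}^{m-1}h^0\bigl(u_{ij}^*T_{\mathcal B}(-\infty)\bigr),\qquad
\nu_i=\sum_{j=0}^{m-1}h^0\bigl((u_{ij},u_{i,j+1})^*N_Z(-\infty)\bigr).$$
The normal bundle sequence of $Z_m$ and the vanishing in Lemma 2.2 give
$$h^0\bigl(u_i^*T_{Z_m}(-\infty)\bigr)=a_i-\nu_i.\tag{3}$$
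The standard estimate for morphisms from a flat family of curves to a smooth variety [Ko, II.1.7] gives
$$\dim_{\tilde b}\mathcal H\ge n+\chi(C,\tilde b^*T_{\mathcal B})=n+\chi(X,b^*T_{\mathcal B})+\sum a_i.$$

Put $\mathrm{Ob}=\operatorname{Hom}(f^*\mathcal I,\mathcal O_{C'})$. We claim that $M$ is defined near $\tilde b$ by at most $\dim\mathrm{Ob}$ equations. Let $(R,\mathfrak m)$ be the local ring of $\mathcal H$ at $\tilde b$, and let $J$ be the ideal of $M$. Over $R/\mathfrak mJ$, pullback of functions sends $\mathcal I$ into $(J/\mathfrak mJ)\otimes\mathcal O_{C'}$, by flatness. This defines an element of $(J/\mathfrak mJ)\otimes\mathrm{Ob}$. Modulo its $\dim\mathrm{Ob}$ coordinates, the map factors through $\Gamma$. By the definition of $J$, these coordinates therefore span $J/\mathfrak mJ$. Nakayama's lemma proves the claim.

The ideal of $X$ in $C'$ is the sum of the sheaves $\mathcal O(-\infty)$ on the teeth. The teeth lie over $X^\circ$, where $\Gamma$ is a family of translates of $Z$. Restriction to $X$ thus gives $\dim\mathrm{Ob}\le\nu+\sum\nu_i$. Hence
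$$\dim_{\tilde b}M\ge n+\chi(X,b^*T_{\mathcal B})-\nu+\sum(a_i-\nu_i).$$

A tangent vector to $M_0$ is a section of $\tilde b^*T_{\mathcal B}$. If it vanishes on $X$, it is given by sections of the bundles $u_i^*T_{Z_m}(-\infty)$. By (3),
$$\dim_{\tilde b}M_0\le h^0(X,b^*T_{\mathcal B})+\sum(a_i-\nu_i).$$
By the choice of $n$, we conclude that $\dim_{\tilde b}M>\dim_{\tilde b}M_0$.

*Step 3: conclusion.* There is therefore a sequence of points of $M$ converging to $\tilde b$ in the classical topology, along which $\epsilon_i\ne0$ for one fixed $i$. Restrict each of these maps to the component $X$ of its source. This gives weak oper structures $b'$. They converge to $b$ away from the nodes. Since $O$ is open in $Z$, they are eventually oper structures.

Choose points $y$ in the corresponding fibres of $\mathcal C'$ that converge to the point $0$ of the tooth $(i,0)$. Since $\epsilon_i\neq0$, these are points of $X$ near $x_i$. For $0<j<m$, the points $\tau^jy$ converge in $\mathcal C$ to the point $0$ of the tooth $(i,j)$. Hence
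$$(\Phi^jb')(y)=A_j(y)^{-1}b'(\tau^jy)\longrightarrow u_{ij}(0).$$
The lines of the limiting flags span $V$. So $V_{b'}$ is eventually cyclic. ∎

## 5. An equation in a unipotent group

Let $\mathfrak u=\bigoplus_{d\ge1}\mathfrak u_d$ be a nonzero finite-dimensional graded complex Lie algebra generated by $\mathfrak u_1$, and let $U=\exp\mathfrak u$. In this section $\Phi=R\sigma$, where $R$ is any graded automorphism of the Lie algebra $\mathfrak u_K$. Write $\delta_s$ for the automorphism that multiplies degree $d$ by $s^d$.

**Proposition 5.1.** *Suppose $v\in\mathfrak u_1$ is cyclic in $(\mathfrak u_1)_K$. Then every $a\in U(K)$ can be written as*
$$a=u\,e^{\lambda v}\,\Phi(u)^{-1},\qquad u\in U(K),\quad\lambda\in K^\times.$$

*Proof.* Choose an effective divisor $E$ that bounds the poles of the entries of $R$, $R^{-1}$ and $\log a$. Require its support to contain all fixed points of $\tau$ and at least one other point. Put
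$$D_n=\sum_{j=0}^{n-1}(\tau^j)^*E,\qquad D(x)=\sum_{j\ge0}E(\tau^jx)\in\mathbb Z_{\geq 0}\cup\{\infty\},$$
where $E(x)$ is the multiplicity of $E$ at $x$. Thus $D(x)=\infty$ exactly at the fixed points. Define
$$\mathcal P=\bigcup_nH^0(\mathcal O(D_n)),\qquad
\mathfrak L_n=\bigoplus_d\mathfrak u_d\otimes H^0(\mathcal O(dD_n)),\qquad \mathfrak L=\bigcup_n\mathfrak L_n.$$
Then $\mathfrak L$ is a graded nilpotent Lie algebra over $\mathbb C$. It contains $\log a$ and $\mathcal Pv$, and $\Phi\mathfrak L_n\subset\mathfrak L_{n+1}$.

*Step 1: reduction to finitely many equations.* Since $K^\sigma=\mathbb C$, the kernel of $1-\Phi$ has dimension at most $\dim\mathfrak u$. The differences $\dim\mathfrak L_{n+1}-\dim\mathfrak L_n$ are bounded. So the cokernels of $1-\Phi:\mathfrak L_n\to\mathfrak L_{n+1}$ have bounded dimension, and their direct limit $\mathfrak L/(1-\Phi)\mathfrak L$ is finite-dimensional.

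Choose graded complements $Q$ to $(1-\Phi)\mathfrak L$ and $\mathfrak L'$ to $\ker(1-\Phi)$ in $\mathfrak L$. For $y\in\mathfrak L$, the equation
$$e^y=e^\xi e^\eta e^{-\Phi\xi},\qquad\xi\in\mathfrak L',\quad\eta\in Q,\tag{4}$$
has a unique solution. Indeed, in degree $d$ it says that $y_d-(1-\Phi)\xi_d-\eta_d$ is a Lie polynomial in components of lower degree. This recursion also shows that $\xi$ and $\eta=\eta(y)$ are polynomial in $y$ on finite-dimensional subspaces.

Define $F:\mathcal P\to Q$ by $F(\lambda)=\eta(\lambda v)$. By uniqueness, $F(s\lambda)=\delta_sF(\lambda)$ for $s\in\mathbb C$. We need a nonzero $\lambda$ with $F(\lambda)=\eta(\log a)$. It suffices to find
$$\lambda\ne0\quad\text{with}\quad F(\lambda)=0\quad\text{and}\quad dF_\lambda\text{ onto}.\tag{5}$$
For then $F(\mathcal P\setminus0)$ contains a neighbourhood of $0$. It is stable under $\delta_s$ for $s\neq0$, so it is all of $Q$.

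Suppose $F(\lambda)=0$, so that $e^{\lambda v}=u\Phi(u)^{-1}$ with $u\in\exp\mathfrak L$. Differentiating (4) gives
$$dF_\lambda(\mu)\equiv\operatorname{Ad}(u)^{-1}(\mu v)\pmod{(1-\Phi)\mathfrak L}.$$
Put $\Psi=\operatorname{Ad}(e^{\lambda v})\Phi$. Then $\Psi=\operatorname{Ad}(u)\,\Phi\operatorname{Ad}(u)^{-1}$, so $dF_\lambda$ is onto if and only if
$$\mathfrak L=\mathcal Pv+(1-\Psi)\mathfrak L.\tag{6}$$

*Step 2: a local criterion for (6).* For any $\lambda\in\mathcal P$, put $\Psi=\operatorname{Ad}(e^{\lambda v})\Phi$ and $w_j=\Psi^jv$. For $x\in X$ define $\mathcal O_{X,x}$-modules
$$\mathcal E_x=\{y\in\mathfrak u_K:\operatorname{ord}_xy_d\ge-dD(x)\text{ for all }d\},$$
$$\mathcal M_x=\sum_{j\ge0}\{f\in K:\operatorname{ord}_xf\ge-D(\tau^jx)\}\,w_j.$$
We have $\Psi\mathcal E_{\tau x}\subset\mathcal E_x$, with equality if $E(x)=0$. Consequently $\mathcal M_x\subset\mathcal E_x$. Also $\Psi\mathcal M_{\tau x}\subset\mathcal M_x$.

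Call $x$ *full* if $\mathcal M_x=\mathcal E_x$. If $\tau x$ is full and $E(x)=0$, then $x$ is full.

Let $p=\dim\mathfrak u_1$. Call an infinite orbit *marked* if it meets the support of $E$. There are finitely many marked orbits, and there is at least one. Call a point $x$ of a marked orbit *remote* if, for every $k\geq0$,

* $E(\tau^{-k}x)=0$, and
* the vectors $v,\Phi v,\dots,\Phi^{p-1}v$ are regular and linearly independent at $\tau^{-k}x$.

Since $v$ is cyclic, all points sufficiently far back along a marked orbit are remote.

**Claim.** *If every marked orbit contains a full remote point, then (6) holds.*

A full point exists, so the $w_j$ span $\mathfrak u_K$. Hence the fixed points are full, and so are all but finitely many points with $D(x)=0$. The remaining points lie on finitely many backward half-orbits. All but finitely many of these are full, since fullness propagates backward from a full remote point. Thus only finitely many points of $X$ are not full, and each has an infinite orbit.

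Choose $k\geq0$ so that $\tau^kx$ is full for every point $x$ that is not full. Let $y\in\mathfrak L$ and $y'=\Psi^ky$. Then $y'\in\mathcal M_x$ for every $x$. For full $x$ this is clear. For the other $x$ it follows from $y\in\mathcal M_{\tau^kx}$.

By quasi-compactness, for some $J$ and all large $n$, the element $y'$ is a global section of the image sheaf of
$$\bigoplus_{j=0}^J\mathcal O(D_n-D_j)\to\mathfrak u_K,\qquad(f_j)\mapsto\sum f_jw_j.$$
The kernel is $\mathcal K(D_n)$ for a vector bundle $\mathcal K$ independent of $n$. Its $H^1$ vanishes for large $n$, because $\deg D_n\to\infty$. So $y'$ lifts to a global section $(f_j)$.

Since $D_n-D_j=(\tau^j)^*D_{n-j}$, we have $f_j=\sigma^j\mu_j$ with $\mu_j\in\mathcal P$. Therefore
$$y\equiv\Psi^ky=\sum_j\Psi^j(\mu_jv)\equiv\sum_j\mu_jv\pmod{(1-\Psi)\mathfrak L}.$$
This proves the claim.

*Step 3: a generic condition that gives a full point.* Put $m=p\dim\mathfrak u$. A *window* is a sequence $x,\tau x,\dots,\tau^{m-1}x$ of remote points. On a window $D$ has a constant value $N>0$. Let $z$ be a local parameter at $x$, and put
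$$\kappa_j(\lambda)=(z^N\sigma^j\lambda)(x),\qquad v_j=(\Phi^jv)(x)\qquad(0\le j<m).$$
The linear form $\kappa_j$ is the coefficient of the pole of order $N$ of $\lambda$ at $\tau^jx$. By remoteness, any $p$ consecutive $v_j$ span $\mathfrak u_1$.

The automorphism $\delta_{z^N}$ identifies $\mathcal E_x/z\mathcal E_x$ with $\mathfrak u$. We have
$$w_j=\operatorname{Ad}\bigl(e^{\lambda v}e^{\Phi(\lambda v)}\cdots e^{\Phi^{j-1}(\lambda v)}\bigr)\Phi^jv.$$
So the element $z^{-N}w_j\in\mathcal M_x$ reduces to
$$\operatorname{Ad}\bigl(e^{\kappa_0v_0}\cdots e^{\kappa_{j-1}v_{j-1}}\bigr)v_j.\tag{7}$$
These vectors are the right-translated partial derivatives of the map
$$\mathbb C^m\to U,\qquad\kappa\mapsto e^{\kappa_0v_0}\cdots e^{\kappa_{m-1}v_{m-1}}.$$

This map is dominant. To see this, let $U_k$ be the closure of the set of products of the first $kp$ factors. The $U_k$ are irreducible and increasing. If $U_k=U_{k+1}$, then $U_k$ is stable under right multiplication by one-parameter subgroups that generate $U$, so $U_k=U$. Hence $U_{\dim U}=U$.

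It follows that there is a nonzero polynomial $\Delta(\kappa_0,\dots,\kappa_{m-1})$ whose nonvanishing makes the vectors (7) span $\mathfrak u$. By Nakayama's lemma, $x$ is then full. Multiplying $\Delta$ by $\kappa_0$, we also ensure that $\Delta\neq0$ implies $\lambda\ne0$.

*Step 4: finding $\lambda$.* In each marked orbit choose $\dim Q+1$ disjoint windows. By Riemann–Roch, for large $n$ the forms $\kappa_j$ of all the chosen windows are linearly independent on $H^0(\mathcal O(D_n))$.

Let $\Sigma$ be an irreducible component of the zero set of $F$ in this vector space. That zero set contains $0$, and $\Sigma$ has codimension at most $\dim Q$.

For each marked orbit, the $\dim Q+1$ polynomials $\Delta$ of its windows involve disjoint sets of independent variables. Their common zero set has codimension $\dim Q+1$, so it does not contain $\Sigma$. A general $\lambda\in\Sigma$ is therefore nonzero and has a full remote point in every marked orbit. By the claim, it satisfies (5). ∎

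## 6. Proof of the theorem for curves and infinite order

We use induction on the semisimple rank. For a torus there is nothing to prove.

By Proposition 3.1, $A$ has a weak oper structure $b$. Suppose it is not an oper structure. Then $(b,\Phi b)\in O(w)$ for a word $w$ that omits some simple reflection. So $A$ is gauge equivalent to an element of a proper standard parabolic subgroup.

After conjugating by $\dot w_0$, we may assume $A\in P(K)$, where $P=LU$ is a maximal parabolic containing the Borel subgroup *opposite* to $B$. Here $L\supset T$ is the standard Levi subgroup that omits one simple root $\alpha$.

Grade $\mathfrak u=\operatorname{Lie}U$ by the coefficient of $-\alpha$, and let $v$ be a root vector for $-\alpha$. Then $\mathfrak u_1$ generates $\mathfrak u$. It is an irreducible $L$-module, with highest weight vector $v$ relative to $B_L=B\cap L$.

Write $A=A_La^{-1}$ with $A_L\in L(K)$ and $a\in U(K)$. By induction, $A_L$ has an oper structure for $L$. By Proposition 4.1, it has one whose line in $(\mathfrak u_1)_K$ is cyclic. After a gauge transformation by $L(K)$, we may therefore assume that

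* $A_L\in B_L(K)\dot c_LB_L(K)$ for a Coxeter element $c_L$ of $L$, and
* $v$ is cyclic in $(\mathfrak u_1)_K$ for $\Phi_L=\operatorname{Ad}(A_L^{-1})\sigma$.

Proposition 5.1 gives $u\in U(K)$ and $\lambda\in K^\times$ with $ua\Phi_L(u)^{-1}=e^{\lambda v}$. Then
$$A^u=A_L\,\Phi_L(u)\,a^{-1}u^{-1}=A_L\,e^{-\lambda v}.$$
Since $\lambda\ne0$, the Bruhat decomposition in rank one gives $e^{-\lambda v}\in B(K)\dot s_\alpha B(K)$. Thus $A^u\in B(K)\dot c_L\dot s_\alpha B(K)$. The element $c_Ls_\alpha$ is a Coxeter element of $W$, and Lemma 2.1 completes the induction. ∎

## 7. Automorphisms of finite order

Let $(K,\sigma)$ be as in (a) or (b), with $\sigma$ of finite order $\ell$.

**The case $\ell<h$.** Suppose $b$ is an oper structure on $A=1$. Projecting to a simple factor with Coxeter number $h$, we may assume that $W$ is irreducible.

The chain $b,\sigma b,\dots,\sigma^\ell b=b$ refines by (1) into $2\ell$ steps, of relative positions alternately $c_+$ and $c_-$. Let $b'$ be the middle flag. Let $w$ and $w'$ be the products of the first $\ell$ and the last $\ell$ factors. By (C) and (1), $(b,b')\in O(w)$ and $(b',b)\in O(w')$. Hence $w'=w^{-1}$, so $c^{-\ell}=ww'=1$. This is impossible, since $c$ has order $h$.

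**The case $\ell\ge h$.** Put $K_0=K^\sigma$. Oper structures on $A$ are the $K_0$-points of the locally closed subscheme
$$Y=\{b:(b,\Phi b)\in O\}\subset\operatorname{Res}_{K/K_0}\mathcal B_K.$$
Since $K/K_0$ is cyclic with generator $\sigma$, the map $b\mapsto(b,\Phi b,\dots,\Phi^\ell b)$ gives
$$Y_{\overline K}\cong\{\beta\in (Z_\ell^\circ)_{\overline K}:\beta_\ell=A_\ell^{-1}\beta_0\}.$$

We show that this braid variety is smooth, nonempty and rational. (Its nonemptiness is also an instance of the lemma on full twists in [KW, §2].) It is a product over the simple factors, so we may assume that $W$ is irreducible.

The variety $Z_\ell^\circ$ is a fibre product of $2\ell$ factors $O(c_\pm)$. By (C), the last $h$ factors combine to $O(w_0)$. Let $Y'$ be the fibre product of the first $2\ell-h$ factors. Then $Y_{\overline K}$ is the open subset of $Y'_{\overline K}$ on which the last flag is opposite to $A_\ell^{-1}\beta_0$.

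Now $Y'$ is an iterated affine line bundle over $\mathcal B$, so it is smooth, irreducible and rational. Since $2\ell-h\ge h$, fact (C) shows that its two end flags define a dominant map to $\mathcal B^2$. The open subset is therefore nonempty.

It remains to find a $K_0$-point on the smooth, geometrically rational variety $Y$.

* If $K_0$ is the function field of a curve, apply (RC) to a smooth projective model of $Y$. A section through a general point gives a point of $Y(K_0)$.
* Let $K_0=\mathbb C((s))$, where $s=t^\ell$. Every smooth projective rationally connected variety over this field has a rational point [CT, Théorème 7.5]. Apply this to a smooth compactification of $Y$. Its rational points are Zariski dense by the implicit function theorem, so one of them lies in $Y$.
* If $K_0=\mathbb C(\{s\})$, the previous case gives a point over $\mathbb C((s))$. Work in an affine chart of $Y$ and clear denominators. Artin's theorem that a system of analytic equations with a formal solution has a convergent one [Art] then gives a point over $K_0$. ∎

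## 8. Local fields and infinite order

Let $q$ not be a root of unity. For $\mathbb C((t))$ the assertion is [KS, Theorem 1.1]. It also follows from Section 6: gauge classes in $G(\mathbb C((t)))$ are open [KS, Theorem 4.4], so each meets the dense subgroup $G(\mathbb C(t))$.

Now let $K=\mathbb C(\{t\})$ and $A\in G(K)$. We have $(b,\Phi b)\in O(w)$ if and only if $(b,\Phi^{-1}b)\in O(w^{-1})$. By Lemma 2.1 we may therefore replace $\Phi$ by $\Phi^{-1}$ if necessary, and assume $|q|\le1$.

Let $\hat b$ be a formal oper structure. We approximate it by convergent ones. Small divisors do not arise, because the linearized equation has a right inverse that is a polynomial in $\sigma$.

**The equation.** Choose an affine chart $\mathbb A^N\subset\mathcal B$ containing $\hat b(0)$, so that $\hat b\in\mathbb C[[t]]^N$. The $K$-variety $\{(b,b'):(Ab,b')\in O\}$ is smooth. In a Zariski neighbourhood $\Omega$ of $(\hat b,\sigma\hat b)$, it is defined by a vector $\Theta$ of polynomials with independent differentials and coefficients in $\mathbb C\{t\}$. For $b\in\mathbb C[[t]]^N$, let $J_b$ and $J'_b$ be the Jacobian matrices of $\Theta$ in its first and second arguments, evaluated at $(b,\sigma b)$.

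**A right inverse.** Take $m$ as in Lemma 2.2, for the trivial representation. Consider the following linear system in matrices $T_1,\dots,T_{m-1}$, where $T_0=T_m=0$:
$$\sigma^{-j}(J_b)\,T_{j+1}+\sigma^{-j}(J'_b)\,T_j=\begin{cases}I,&j=0,\\0,&0<j<m.\end{cases}\tag{8}$$
For $b=\hat b$, its coefficient matrix is the Jacobian in $y_1,\dots,y_{m-1}$ of the equations
$$\sigma^{-j}(\Theta)(y_{j+1},y_j)=0\qquad(0\le j<m)$$
at the point $y_j=\sigma^{1-j}\hat b$. After translating each $y_j$ by an element of $G(K)$, these are local equations for $Z_m^\circ$ at the chain $(\Phi^{1-m}\hat b,\dots,\Phi\hat b)$. By Lemma 2.2(1), the matrix has full row rank. Choose a nonzero maximal minor, and let $a\ge0$ be its valuation.

Let $n\ge2a+2$, and let $b$ be the polynomial truncation of $\hat b$ modulo $t^n$. For this $b$ the chosen minor still has valuation $a$. By Cramer's rule, (8) has a solution with entries in $t^{-a}\mathbb C\{t\}$. The operator
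$$S=\sum_{j=0}^{m-2}\sigma^j(T_{j+1})\,\sigma^j$$
then satisfies $(J_b+J'_b\sigma)S=I$.

**The correction.** We seek a solution of $\Theta(b',\sigma b')=0$ of the form $b'=b+S(t^{n-1}\zeta)$. In the Taylor expansion at $b$:

* the constant term is divisible by $t^n$;
* the linear term is $t^{n-1}\zeta$;
* the higher terms are divisible by $t^{2(n-1-a)}$, and hence by $t^n$.

The equation therefore takes the form
$$\zeta=t\,\Xi(\zeta,\sigma\zeta,\dots,\sigma^{m-1}\zeta),$$
where $\Xi$ is polynomial with coefficients in $\mathbb C\{t\}$.

Since $|q|\le1$, the operator $\sigma$ has norm at most $1$ on bounded holomorphic functions on a disc $|t|<\varepsilon$. For small $\varepsilon$, the right side is a contraction of the closed unit ball. Its fixed point gives a convergent solution $b'\equiv\hat b\pmod{t^{n-1-a}}$.

For large $n$ we have $(b',\sigma b')\in\Omega$, so $b'$ is an oper structure over $K$. This completes the proof of the theorem. ∎
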